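\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\A}{\mathcal A}
\renewcommand{\L}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\nrm}[2]{\|{#1}\|_{#2}}
\newcommand{\isd}[1]{\int_{\S^n}{#1}\,d\mu}

\begin{document}
\title[Rigidity for fractional interpolation inequalities]{Optimal rigidity for fractional interpolation inequalities on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler--Lagrange equation
\[
\L_s\,u=\lambda\,\frac{u^{q-1}-u}{q-2}\quad\mbox{on}\quad\S^n
\]
of the fractional interpolation inequalities of Dolbeault and Zhang, for a subcritical exponent $q>1$. We prove that $u\equiv1$ is the only positive solution as long as $\lambda>0$ does not exceed the first positive eigenvalue $\lambda_1$ of $\L_s$, provided that $s\le2$, or $s=4$, or $s\ge n/3$, or $q\ge2+s/n$. The threshold $\lambda_1$ is optimal. The result covers all orders $s\in(-n,0)\cup(0,n]$ if $n\le6$ or if $q\ge7/3$, and contains the theorems of Bidaut-V\'eron and V\'eron on the sphere ($s=2$) and of Gu and Li ($s=1$). The main point is that the method of moving spheres reaches the optimal threshold once a suitable constant has been added to the solution. For the remaining parameters, rigidity is proved if $\lambda\le\lambda_1/2$, and up to $\lambda_1$ under a sign condition.
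\end{abstract}
\maketitle

\section{Introduction and main results}\label{Sec:Intro}

Let $d\mu$ be the rotation invariant probability measure on $\S^n\subset\R^{n+1}$, $n\ge1$, and write $\nrm Fq=(\isd{|F|^q})^{1/q}$. For $s\in(-n,0)\cup(0,n]$, the \emph{conformal fractional Laplacian} $\A_s$ multiplies the spherical harmonics of degree $k$ by
\[
a_k:=\frac{\Gamma\big(k+\frac{n+s}2\big)}{\Gamma\big(k+\frac{n-s}2\big)}\,,
\]
where $a_0=0$ if $s=n$. We set
\[
\L_s:=\mathrm{sign}(s)\,(\A_s-a_0)\,,\quad\lambda_1:=|a_1-a_0|\quad\mbox{and}\quad q_\star:=\frac{2\,n}{n-s}\,,
\]
with $q_\star=\infty$ if $s=n$. The operator $\L_s$ is nonnegative, its kernel consists of the constants, and $\lambda_1$ is its first positive eigenvalue. For instance, $\L_2=-\Delta$, and $\L_1$ is the Dirichlet-to-Neumann operator of the unit ball.

Extending results of W.~Beckner~\cite{Beckner}, J.~Dolbeault and A.~Zhang proved in~\cite[Theorem~1]{DZ} the sharp \emph{interpolation inequalities}
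\begin{equation}\label{interpolation}
\lambda_1\,\frac{\nrm Fq^2-\nrm F2^2}{q-2}\le\isd{F\,\L_sF}\quad\forall\,F\in\mathrm H^{s/2}(\S^n)
\end{equation}
for $s\in(0,n]$ and all finite $q\in[1,q_\star]$. If $q=2$, the quotient stands for its limit $\isd{F^2\log(|F|/\nrm F2)}$. The range $s\in(-n,0)$ is also treated in~\cite{DZ}. With a parameter $\lambda>0$ in place of $\lambda_1$, the Euler--Lagrange equation reads
\begin{equation}\label{EL}
\L_s\,u=\lambda\,g(u)\,,\quad g(t):=\frac{t^{q-1}-t}{q-2}\,,
\end{equation}
where $g(t)=t\log t$ if $q=2$. By a \emph{positive solution} we mean a positive function of class $C^\infty$ which solves~\eqref{EL}. If $s>0$, positive continuous weak solutions are smooth by elliptic regularity.

Inequality~\eqref{interpolation} gives information on the solutions of small norm. Indeed, if $u$ is a positive solution with $\nrm uq\le1$, then
\[
\isd{u\,\L_su}=\lambda\,\frac{\nrm uq^q-\nrm u2^2}{q-2}\le\lambda\,\frac{\nrm uq^2-\nrm u2^2}{q-2}\le\frac\lambda{\lambda_1}\isd{u\,\L_su}\,,
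\]
so that $u$ is constant if $\lambda<\lambda_1$. \emph{Rigidity} is the stronger property that all positive solutions are constant. It is pointed out in~\cite[Section~1]{DZ} that the \emph{carr\'e du champ} method, which gives rigidity for $s=2$, has essentially no fractional counterpart.

Let us review what is known. For $s=2$, rigidity up to $\lambda_1$ was proved by M.-F.~Bidaut-V\'eron and L.~V\'eron~\cite{BVV}, after B.~Gidas and J.~Spruck~\cite{GS}; see~\cite{DEL} for $q\le2$. For $s=1$ and $q>2$, it was conjectured by Q.~Guo and X.~Wang~\cite{GW}, and proved in~\cite{GHW} for $n=1$ and by P.~Gu and H.~Li~\cite{GuLi} for $n\ge2$. For $s=4$, Liouville theorems have been deduced from an identity of Obata type in~\cite{Vetois,Case,LiWei}. These arguments are tied to a specific value of $s$. For a general order, moving planes and moving spheres have been used in~\cite{ABR,CLS,LNN}, as they were in~\cite{BrezisLi} for $s=2$. The range obtained in this way is
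\begin{equation}\label{oldrange}
\lambda\le(q-2)\,a_0=\frac{q-2}{q_\star-2}\,\lambda_1\,.
\end{equation}
It is not optimal for any $q<q_\star$, and it is empty if $q\le2$ or $s=n$. At the endpoint $(q,\lambda)=(q_\star,\lambda_1)$, conformal invariance produces non-constant solutions, which are classified in~\cite{CLO,YYLi}. For $s=n$ and an exponential nonlinearity, we refer to~\cite{GHLWXY}.

\medskip Our main result gives the optimal range. We leave aside the case $q=1$, in which~\eqref{EL} is linear.

\begin{thm}\label{Thm:Main}
Let $n\ge1$ and $s\in(-n,0)\cup(0,n]$. Let $q\in(1,q_\star]$ be finite and $\lambda\in(0,\lambda_1]$, with $(q,\lambda)\neq(q_\star,\lambda_1)$. Assume that
\begin{equation}\label{range}
s\le2\quad\mbox{or}\quad s=4\quad\mbox{or}\quad s\ge\frac n3\quad\mbox{or}\quad q\ge2+\frac sn\,.
\end{equation}
Then $u\equiv1$ is the only positive solution of~\eqref{EL}. The threshold $\lambda_1$ is optimal: a curve of non-constant positive solutions bifurcates from $(\lambda,u)=(\lambda_1,1)$.
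\end{thm}

Condition~\eqref{range} is automatically satisfied if $n\le6$, and also if $q\ge7/3$. For $0<s\le2$ and $2<q<q_\star$, the proof does not use~\eqref{interpolation}, and this inequality is recovered by applying Theorem~\ref{Thm:Main} to a positive minimizer, as in~\cite{BVV,GuLi}.

We expect that~\eqref{range} can be removed, but we have not proved it. When it fails, we have the following weaker statement.

\begin{prop}\label{Prop:Remaining}
Let $2<s<n/3$ and $1<q<2+s/n$, and let $u$ be a positive solution of~\eqref{EL} with $\lambda\in(0,\lambda_1]$. If $\lambda\le\lambda_1/2$, or if $\A_su\ge0$, then $u\equiv1$.
\end{prop}

Let us explain the main idea, for $0<s<n$. The method of moving spheres applies to an equation $\A_sw=\varphi(w)$ when $\varphi(w)/w^{q_\star-1}$ is decreasing. For $w=u$, this is the origin of~\eqref{oldrange}. However, $\L_s$ annihilates the constants, and we are free to work with
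\[
w=1+\frac{q-1}{q_\star-1}\,(u-1)\,.
\]
For this function the monotonicity holds on the whole interval $0<\lambda\le\lambda_1$: see Lemma~\ref{Lem:Shift}.

In order to include $s=n$, we use a logarithmic unknown. Let
\[
\eta:=\frac{a_0}{a_1}=\frac{n-s}{n+s}\,,\quad\Theta(\tau):=\frac{e^{\eta\,\tau}-1}\eta\quad\mbox{and}\quad\N_s[W]:=1+\frac1{a_1}\,\A_s\,\Theta(W)\,,
\]
with $\Theta(\tau)=\tau$ if $s=n$. For $s<n$, we simply have $\N_s[W]=a_0^{-1}\A_s\,e^{\eta\,W}$.

\begin{thm}\label{Thm:Liouville}
Let $s\in(0,n]$, $W\in C^\infty(\S^n)$ and $I=W(\S^n)$. Assume that $\N_s[W]=f(W)$, where $f$ is of class $C^1$ and $Q(\tau):=e^{-\tau}f(\tau)$ is strictly decreasing on $I$. Then $W$ is constant in each of the following cases:
\begin{enumerate}
\item[(a)] $s\le2$;
\item[(b)] $f>0$ and $f+f'\ge0$ on $I$;
\item[(c)] $s=4<n$ and $f>0$ on $I$.
\end{enumerate}
\end{thm}

The function $f$ is not assumed to be increasing, and in our application it is not, in general. Theorem~\ref{Thm:Liouville} is proved in Section~\ref{Sec:Liouville}. In Section~\ref{Sec:Rigidity} we apply it to~\eqref{EL}, and we treat $s\ge n/3$ and $q<2+s/n$ by a different argument, which combines~\eqref{interpolation} with a Gauss quadrature. Section~\ref{Sec:Conclusion} describes what remains open. Two elementary inequalities are proved in Appendix~\ref{Appendix:Inequalities}.

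\section{A Liouville theorem}\label{Sec:Liouville}

We shall use three classical properties of $\A_s$ on $\S^n$; see~\cite{Beckner,DZ,JLX}.
\begin{enumerate}
\item[(i)] If $0<s<n$, then $\A_s^{-1}=\A_{-s}$ is the integral operator with kernel $c\,|x-y|^{s-n}$, for some $c>0$.
\item[(ii)] We have $\A_2=-\Delta+a_0$ and, if $0<s<2$, for some $c>0$,
\[
\A_sz(x)=a_0\,z(x)+c\;\mathrm{p.v.}\int_{\S^n}\frac{z(x)-z(y)}{|x-y|^{n+s}}\,d\mu(y)\,.
\]
\item[(iii)] If $0<s<n$ and $\Phi$ is a conformal map of $\S^n$ with Jacobian $h^n$, then $\A_s\big(h^{\frac{n-s}2}\,w\circ\Phi\big)=h^{\frac{n+s}2}\,(\A_sw)\circ\Phi$.
\end{enumerate}
With $m:=(n+s)/2$, property (iii) means that
\begin{equation}\label{covariance}
\N_s[W\circ\Phi+m\log h]=h^m\,\N_s[W]\circ\Phi\quad\forall\,W\in C^\infty(\S^n)\,.
\end{equation}
Letting $s\to n$, we see that~\eqref{covariance} also holds for $s=n$.

\subsection{A Hopf lemma}

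For $\xi\in\S^n$, let $H_\xi:=\{x\in\S^n:x\cdot\xi>0\}$ and $R_\xi\,x:=x-2\,(x\cdot\xi)\,\xi$. The next lemma relies on Bochner's relation between odd functions in dimension $n$ and functions in dimension $n+2$. This relation has been used for the fractional Laplacian on $\R^n$ in~\cite{DKTV}.

\begin{lem}\label{Lem:Hopf}
Let $s\in(0,n]$ and let $z\in C^\infty(\S^n)$ satisfy $z\circ R_\xi=-\,z$. Assume either that $\A_sz\ge0$ on $H_\xi$, or that $s\le2$, $z\ge0$ on $H_\xi$ and $\A_sz+C\,z\ge0$ on $H_\xi$ for some constant $C$. Then either $z\equiv0$, or $z(x)\ge\varepsilon\,x\cdot\xi$ on $H_\xi$ for some $\varepsilon>0$.
\end{lem}

\begin{proof}
Choose coordinates $x=(x_1,x')$ with $x_1=x\cdot\xi$, and define
\[
\widetilde z(y,x'):=\frac{z(|y|,x')}{|y|}\quad\mbox{for}\quad(y,x')\in\S^{n+2}\subset\R^3\times\R^n\,.
\]
On functions which are odd in $x_1$, the map $z\mapsto\widetilde z$ is a multiple of an $\mathrm L^2$ isometry. If $P$ is a homogeneous harmonic polynomial of degree $k$ which is odd in $x_1$, then $P(|y|,x')/|y|$ is a homogeneous polynomial of degree $k-1$. It is harmonic, because the radial Laplacian of $\R^3$ maps $P/r$ to $\partial_r^2P/r$. Hence $\widetilde z$ is smooth. Since $a_k$ is unchanged when $(n,k)$ is replaced by $(n+2,k-1)$, we have $\widetilde{\A_sz}=\widetilde\A_s\,\widetilde z$, where $\widetilde\A_s$ is the operator of order $s$ on $\S^{n+2}$.

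It is enough to show that $\widetilde z\equiv0$ or $\widetilde z>0$ everywhere. Under the first assumption this follows from (i), since $s<n+2$. Under the second one, $\widetilde z\ge0$ and $(\widetilde\A_s+C)\,\widetilde z\ge0$. If $s=2$, we apply the strong maximum principle. If $s<2$, evaluating (ii) at a zero of $\widetilde z$ shows that $\widetilde z\equiv0$.
\end{proof}

\subsection{Moving spheres}

We use the method of moving spheres of~\cite{LiZhu,YYLi}, directly on $\S^n$ as in~\cite{FKT}. We write it as an estimate of a modulus of continuity, in the spirit of~\cite{AC}. Such an estimate is symmetric in the two points, and this is why $f$ does not have to be increasing in case (b).

\begin{proof}[Proof of Theorem~\ref{Thm:Liouville} in cases {\rm(a)} and {\rm(b)}]
For $\xi\in\S^n$ and $\delta\ge0$, consider
\[
h(x):=\frac1{\cosh\delta+(x\cdot\xi)\sinh\delta}\,,\quad\Phi(x):=h(x)\Big(x-(x\cdot\xi)\,\xi+\big(\sinh\delta+(x\cdot\xi)\cosh\delta\big)\,\xi\Big)\,.
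\]
The map $\Phi$ is conformal, it fixes $\pm\,\xi$, and $|\Phi(x)-\Phi(y)|^2=h(x)\,h(y)\,|x-y|^2$. We write $R=R_\xi$ and define
\[
W^-:=W\circ\Phi+m\log h\,,\quad W^+:=W^-\circ R\,,\quad z_{\xi,\delta}:=\Theta(W^+)-\Theta(W^-)\,.
\]
The function $z_{\xi,\delta}$ is odd with respect to $R$. For $x\in H_\xi$, let $X=\Phi(x)$ and $Y=\Phi(Rx)$. By~\eqref{covariance},
\begin{equation}\label{Az}
\begin{aligned}
a_1^{-1}\A_sz_{\xi,\delta}(x)&=h(Rx)^m\,f(W(Y))-h(x)^m\,f(W(X))\\
&=Q(W(Y))\,e^{W^+(x)}-Q(W(X))\,e^{W^-(x)}\,.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 1: a modulus of continuity.} We have $|X-Y|=2\,(x\cdot\xi)\sqrt{h(x)\,h(Rx)}$ and $1/h(x)-1/h(Rx)=2\,(x\cdot\xi)\sinh\delta$. It follows that
\[
\log\frac{h(Rx)}{h(x)}=\omega_\delta(|X-Y|)\quad\mbox{where}\quad\omega_\delta(d):=2\,\mathrm{arsinh}\big(\tfrac d2\sinh\delta\big)\,,
\]
and therefore
\begin{equation}\label{Wpm}
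W^+(x)-W^-(x)=W(Y)-W(X)+m\,\omega_\delta(|X-Y|)\,.
\end{equation}
As $x$ ranges over $H_\xi$, the distance $|X-Y|$ takes all values in $(0,2]$. The construction commutes with the orthogonal group. So, for a given $\delta$, every ordered pair of distinct points is of the form $(X,Y)$ for some $\xi\in\S^n$ and $x\in H_\xi$. As a consequence, the property that $z_{\xi,\delta}\ge0$ on $H_\xi$ for all $\xi$ is equivalent to
\begin{equation}\label{modulus}
|W(X)-W(Y)|\le m\,\omega_\delta(|X-Y|)\quad\forall\,X,\,Y\in\S^n\,.
\end{equation}
By concavity, $\omega_\delta(d)\ge\delta\,d$ on $[0,2]$, so that~\eqref{modulus} holds for large $\delta$. Let $\delta_0\ge0$ be the smallest value for which it holds. If $\delta_0=0$, then $W$ is constant. We assume from now on that $\delta_0>0$ and seek a contradiction.

\smallskip\noindent\emph{Step 2: Lemma~\ref{Lem:Hopf} applies to $z=z_{\xi,\delta_0}$, for every $\xi$.} In case (a), we know from~\eqref{Wpm} and~\eqref{modulus} that $W^+(x)-W^-(x)\ge(W(Y)-W(X))_+$. Since $Q$ is decreasing and Lipschitz on $I$,
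\[
Q(W(Y))-Q(W(X))\ge-\,C\,\big(W^+(x)-W^-(x)\big)\,.
\]
On $H_\xi$, both $W^+-W^-$ and $e^{W^+}-e^{W^-}$ lie between $0$ and a multiple of $z$. The second line of~\eqref{Az} then gives $\A_sz\ge-\,C'z$ on $H_\xi$.

In case (b), we have $|(\log f)'|\le1$ on $I$. By~\eqref{modulus},
\[
\log\frac{f(W(X))}{f(W(Y))}\le|W(X)-W(Y)|\le m\,\log\frac{h(Rx)}{h(x)}\,,
\]
and the first line of~\eqref{Az} gives $\A_sz\ge0$ on $H_\xi$.

\smallskip\noindent\emph{Step 3: conclusion.} Suppose that $z_{\xi,\delta_0}\equiv0$ for some $\xi$. At $x=\xi$, identity~\eqref{Wpm} gives $W(\xi)-W(-\xi)=2\,m\,\delta_0>0$, while~\eqref{Az} gives $Q(W(\xi))=Q(W(-\xi))$. This is impossible, as $Q$ is strictly decreasing.

The function $(\xi,\delta,x)\mapsto z_{\xi,\delta}(x)$ is smooth and vanishes on $\{x\cdot\xi=0\}$, so that $z_{\xi,\delta}(x)/(x\cdot\xi)$ extends to a continuous function of $(\xi,\delta,x)$. By Lemma~\ref{Lem:Hopf}, it is positive on the compact set $\{\delta=\delta_0\}$. It is therefore positive for all $\delta$ close to $\delta_0$, which contradicts the minimality of $\delta_0$.
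\end{proof}

\subsection{The Paneitz operator}

Case (c) follows from the identity of M.~Gursky, J.~V\'etois and J.~Case~\cite{Gursky,Vetois,Case}, used as in~\cite{LiWei}. We recall the computation for the reader's convenience.

\begin{proof}[Proof of Theorem~\ref{Thm:Liouville} in case {\rm(c)}]
Let $\mathfrak g_0$ be the round metric, $w=e^{\eta\,W}$, $\phi=w^{2/(n-4)}$ and $\mathfrak g=\phi^2\,\mathfrak g_0$. Denote by $P$ the Schouten tensor of $\mathfrak g$, by $J$ its trace and by $E$ its trace-free part. The $Q$-curvature of $\mathfrak g$ is
\[
\mathsf Q=-\Delta J-2\,|E|^2+\tfrac{n^2-4}{2\,n}\,J^2=\tfrac2{n-4}\,w^{-\frac{n+4}{n-4}}\,\A_4w=\tfrac{2\,a_0}{n-4}\,Q(W)\,.
\]

We first check that $J\ge0$. In stereographic coordinates, $\mathfrak g=v^{4/(n-4)}\,|dx|^2$, and (i) shows that $v=|x|^{4-n}*\varrho$ with $\varrho>0$. With Euclidean derivatives, the Cauchy--Schwarz inequality gives
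\[
|\nabla v|^2\le(n-4)^2\,v\,\big(|x|^{2-n}*\varrho\big)=-\,\tfrac{n-4}2\,v\,\Delta v\,.
\]
Hence $v^{(n-2)/(n-4)}$ is superharmonic, which means that $J\ge0$.

From now on, derivatives and integrals refer to $\mathfrak g$. The Schouten tensor of $\mathfrak g_0=\phi^{-2}\,\mathfrak g$ is $\mathfrak g_0/2$. With $\psi:=(1+|\nabla\phi|^2)/(2\,\phi)$, this amounts to $\nabla^2\phi=\psi\,\mathfrak g-\phi\,P$. It follows that $\nabla\psi=-\,P\,\nabla\phi$ and
\[
\Delta\phi=n\,\psi-J\,\phi\,,\quad\nabla\Delta\phi=-\,n\,E\,\nabla\phi-2\,J\,\nabla\phi-\phi\,\nabla J\,.
\]
Since $\mathrm{div}\,E=\frac{n-1}n\,\nabla J$, we also have
\[
\int J\,\phi\,|E|^2=-\int J\,\langle E,\nabla^2\phi\rangle=\int E(\nabla J,\nabla\phi)+\tfrac{n-1}n\int J\,\nabla J\cdot\nabla\phi\,.
\]
Using these relations, we find that
\begin{align*}
\int\nabla\mathsf Q\cdot\nabla\phi&=\int\Big(-\nabla J\cdot\nabla\Delta\phi+2\,|E|^2\,\Delta\phi+\tfrac{n^2-4}n\,J\,\nabla J\cdot\nabla\phi\Big)\\
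&=\int\Big(\phi\,|\nabla J|^2-\tfrac{3\,n-4}{n-1}\,E(\nabla J,\nabla\phi)+2\,n\,\psi\,|E|^2+\tfrac{n^2-2}{n-1}\,J\,\phi\,|E|^2\Big)\,.
\end{align*}
The last integrand is nonnegative, because $\frac{3\,n-4}{n-1}<3$ and $2\,n\,\psi\ge\frac94\,|\nabla\phi|^2/\phi$. On the other hand, $\mathsf Q$ is a strictly decreasing $C^1$ function of $\phi$. So the left-hand side is negative, unless $W$ is constant.
\end{proof}

\section{Rigidity up to the first eigenvalue}\label{Sec:Rigidity}

Throughout this section, $q$ and $\lambda$ are as in Theorem~\ref{Thm:Main}, but~\eqref{range} is not assumed unless stated. We write
\[
p:=q-1\,,\quad\sigma:=\frac sn\,,\quad\theta:=\frac\lambda{\lambda_1}\,,\quad\beta:=1-p\,\eta\,,\quad\ell(t):=\frac{g(t)}t\,.
\]
Thus $p>0$, $\theta\in(0,1]$, $\beta\in[0,1]$ and $(\theta,\beta)\neq(1,0)$. The function $\ell$ has the sign of $t-1$, and
\begin{equation}\label{gprime}
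g'=1+p\,\ell\,,\quad g''(t)=p\,t^{p-2}\,.
\end{equation}

\subsection{A translation of the unknown}

For $t>0$, let
\[
w:=1+p\,\eta\,(t-1)=\beta+(1-\beta)\,t>0\,.
\]
The relation $\Theta(\tau)=p\,(t-1)$ defines a smooth change of variables $t\mapsto\tau$, with $e^{\eta\,\tau}=w$ and $d\tau/dt=p/w$. Set
\[
f(\tau):=w+p\,(1-\eta)\,\theta\,g(t)\,.
\]
For both signs of $s$, equation~\eqref{EL} can be written as $a_1^{-1}\A_su=\eta\,u+(1-\eta)\,\theta\,g(u)$. Hence, if $u$ is a positive solution and $W$ is defined by $\Theta(W)=p\,(u-1)$, then
\begin{equation}\label{NW}
\N_s[W]=f(W)\,.
\end{equation}

\begin{lem}\label{Lem:Shift}
For all $t>0$, we have
\begin{equation}\label{key}
f-f'=(1-\eta)\,\Big((1-\theta)\,w+\theta\,p\,\beta\,(t-1)\,\ell(t)\Big)\,.
\end{equation}
If $s>0$, then $e^{-\tau}f$ is strictly decreasing and $f>0$. If moreover $p\ge1+\sigma$, then $f+f'\ge0$.
\end{lem}

\begin{proof}
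By the chain rule,
\begin{equation}\label{fprime}
f'=w\,\big(\eta+(1-\eta)\,\theta\,g'(t)\big)\,,
\end{equation}
so that $f-f'=(1-\eta)\,\big(w+\theta\,(p\,g-w\,g')\big)$. By~\eqref{gprime}, $p\,g-w\,g'=p\,(t-w)\,\ell-w$. Since $t-w=\beta\,(t-1)$, this proves~\eqref{key}.

Let $s>0$, so that $\eta<1$. The right-hand side of~\eqref{key} is positive for $t\neq1$, hence $e^{-\tau}f$ is strictly decreasing. It is positive for $t\ge1$, and therefore for all $t>0$.

Finally, let $p\ge1+\sigma$. Using $1-\eta=\sigma\,(1+\eta)$ and $p\,g=t\,g'-t$, we get
\[
\frac{f+f'}{1+\eta}=(1-\theta)\,w+\theta\,B\quad\mbox{with}\quad B:=w-\sigma\,t+\sigma\,(t+w)\,g'(t)\,.
\]
Let $\kappa:=\frac p{1+\sigma}-1\ge0$. Then $\kappa+\beta=\sigma\,(1+\kappa)$ and $p-1-\beta=2\,\kappa$. Since $g'=(p\,t^{p-1}-1)/(p-1)$, and since $w\ge t^{1-\beta}$ by the arithmetic-geometric inequality,
\[
\frac{p-1}{\sigma\,p}\,B=\frac\kappa{\kappa+\beta}\,w+t^{p-1}\,(t+w)-t\ge t\,\Big(\frac\kappa{\kappa+\beta}\,t^{-\beta}+t^{2\kappa}-1\Big)\,.
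\]
The right-hand side is clearly nonnegative if $t\ge1$. If $t<1$, it is nonnegative by Lemma~\ref{Lem:Exp}, applied with $a=\kappa\,|\log t|$ and $b=\beta\,|\log t|$.
\end{proof}

\subsection{Small exponents}

In this subsection and the next one, we use the following consequences of~\eqref{EL}, where $\bar u:=\isd u$:
\begin{equation}\label{energy}
\isd{g(u)}=0\quad\mbox{and}\quad\mathcal E:=\frac1{\lambda_1}\isd{u\,\L_su}=\theta\isd{(u-\bar u)\,g(u)}\,.
\end{equation}
We now apply~\eqref{interpolation} to $u+c$, and reduce the resulting estimate to functions which take only two values. The choice of $c$ is suggested by the extremals of the two-point inequality of R.~Lata\l a and K.~Oleszkiewicz~\cite{LO}.

\begin{lem}\label{Lem:Small}
If $n/3\le s\le n$ and $p<1+\sigma$, then every positive solution of~\eqref{EL} is constant.
\end{lem}

\begin{proof}
Assume that $u$ is not constant, so that $\mathcal E>0$. Let $\nu$ be the image of $\mu$ under $u$, and $V>0$ its variance. The support of $\nu$ is a compact interval in $(0,\infty)$. The two-point Gauss rule of $\nu$ is a probability measure $\nu_2$ which is carried by two points $t_1<t_2$ of this interval and has the same moments as $\nu$ up to order three. We parametrize it by $t_0>0$, $x>0$ and $y\in\R$:
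\[
t_1=t_0\,e^{-x}\,,\quad t_2=t_0\,e^x\,,\quad\nu_2=\frac{e^y\,\delta_{t_1}+e^{-y}\,\delta_{t_2}}{2\cosh y}\,.
\]
A function $\chi$ of class $C^4$ differs from its cubic Hermite interpolant at $t_1$, $t_2$ by $\frac1{24}\,\chi^{(4)}(t')\,(t-t_1)^2\,(t-t_2)^2$, for some intermediate point $t'$. Therefore
\begin{equation}\label{Gauss}
\int\chi\,d\nu\ge\int\chi\,d\nu_2\quad\mbox{if}\quad\chi^{(4)}\ge0\,,
\end{equation}
with strict inequality if $\chi^{(4)}>0$. By mollification, \eqref{Gauss} also holds for $\chi(t)=|t+c|^r$ with $c\in\R$ and $r\ge3$, because $\chi''$ is convex. In what follows, $S(x):=\sinh(x)/x$ and $S(0):=1$.

\smallskip\noindent\emph{Step 1: an upper bound for $\mathcal E$.} Since $0<p<2$, we have
\begin{gather*}
g^{(4)}=p\,(p-2)\,(p-3)\,t^{p-4}>0\,,\\
\big((t-\bar u)\,g\big)^{(4)}=p\,(p-2)\,t^{p-4}\,\big((p+1)\,t+(3-p)\,\bar u\big)<0\,.
\end{gather*}
We deduce from~\eqref{energy}, \eqref{Gauss} and $\theta\le1$ that
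\[
\int g\,d\nu_2\le0\quad\mbox{and}\quad\mathcal E<\int(t-\bar u)\,g\,d\nu_2=V\,D\,,\quad\mbox{where}\quad D:=\frac{g(t_2)-g(t_1)}{t_2-t_1}\,.
\]
If $p\neq1$, the first inequality reads
\[
\frac{t_0^{p-1}}{p-1}\le\frac{\cosh(x-y)}{(p-1)\cosh(p\,x-y)}\,.
\]
As $\sinh(p\,x)\cosh(x-y)-\sinh(x)\cosh(p\,x-y)=\cosh(y)\sinh((p-1)\,x)$, we get
\begin{equation}\label{upper}
\frac{\mathcal E}V<D=\frac1{p-1}\,\Big(t_0^{p-1}\,\frac{\sinh(p\,x)}{\sinh x}-1\Big)\le\cosh y\;\frac{S((p-1)\,x)}{S(x)\cosh(p\,x-y)}\,.
\end{equation}
If $p=1$, then $\log t_0\le-\,x\tanh(x-y)$ and $D=\log t_0+x\coth x$, which gives the same bound for $D$.

\smallskip\noindent\emph{Step 2: a lower bound for $\mathcal E$.} Let $\rho:=\min\{\sigma,\frac12\}$ and $r:=2/(1-\rho)$, so that $3\le r\le q_\star$. Inequality~\eqref{interpolation} with exponent $r$ and $F=u+c$, together with~\eqref{Gauss}, shows that
\[
(r-2)\,\mathcal E\ge\Big(\int|t+c|^r\,d\nu_2\Big)^{2/r}-\int(t+c)^2\,d\nu_2\quad\forall\,c\in\R\,.
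\]
If $y\neq0$, we choose $c$ and $M\neq0$ such that $t_1+c=M\,e^{-(1-\rho)\,y}$ and $t_2+c=M\,e^{(1-\rho)\,y}$. Then $V=M^2\sinh^2((1-\rho)\,y)/\cosh^2y$, and the right-hand side is equal to
\[
M^2\,\Big(1-\frac{\cosh((1-2\,\rho)\,y)}{\cosh y}\Big)=2\,M^2\,\frac{\sinh(\rho\,y)\,\sinh((1-\rho)\,y)}{\cosh y}\,.
\]
Since $r-2=2\,\rho/(1-\rho)$, we obtain
\begin{equation}\label{lower}
\frac{\mathcal E}V\ge\cosh y\;\frac{S(\rho\,y)}{S((1-\rho)\,y)}\,.
\end{equation}
If $y=0$, this is the Poincar\'e inequality $\mathcal E\ge V$, which holds by definition of $\lambda_1$.

By Lemma~\ref{Lem:Sinh}, inequalities~\eqref{upper} and~\eqref{lower} are incompatible.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Since $t=1$ is the only positive zero of $g$, we have to show that a positive solution $u$ is constant.

Let $s>0$. If $s\le2$, or $q\ge2+s/n$, or $s=4<n$, then~\eqref{NW} and Lemma~\ref{Lem:Shift} allow us to apply case (a), (b) or (c) of Theorem~\ref{Thm:Liouville}, respectively. In the other cases of~\eqref{range}, we have $s\ge n/3$ and $q<2+s/n$, and Lemma~\ref{Lem:Small} applies.

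Let $s<0$, so that $\eta>1$. Equation~\eqref{NW} reads $a_0^{-1}\A_s\,e^{\eta\,W}=f(W)$. The kernel of $\A_s$ is positive, hence $f>0$ on the range of $W$. On this range, \eqref{key} shows that $f'\ge f>0$ and that $Q=e^{-\tau}f$ is strictly increasing. So $\widehat W:=\eta\,\log f(W)$ is obtained from $W$ by an increasing diffeomorphism. Changing $s$ into $-s$ replaces $\A_s$, $a_0$ and $\eta$ by their inverses, and therefore
\[
\N_{-s}[\widehat W]=e^{\eta\,W}=Q(W)^{-\eta}\,e^{\widehat W}\,.
\]
Here $e^{\eta\,W}$ is a positive increasing function of $\widehat W$, and $Q(W)^{-\eta}$ is a strictly decreasing function of $\widehat W$. By case (b) of Theorem~\ref{Thm:Liouville}, $\widehat W$ is constant, and so is $u$.

It remains to prove the optimality. Fix $j>n/2$ and consider $(\lambda,u)\mapsto\L_su-\lambda\,g(u)$ near $(\lambda_1,1)$, as a map from $\R\times\mathrm H^{j+\max\{s,0\}}$ to $\mathrm H^j$, restricted to functions which depend only on $x_1$. Its derivative in $u$ at $(\lambda,1)$ is $\L_s-\lambda$. For $\lambda=\lambda_1$, this operator is Fredholm of index zero, its kernel is spanned by $x_1$, and $x_1$ is not in its range. The theorem of Crandall and Rabinowitz~\cite{CR} provides a curve of non-constant solutions issued from $(\lambda_1,1)$. They are uniformly close to $1$, hence positive, and they are smooth by bootstrap. If $s<0$, the bootstrap uses that $t\mapsto a_0\,t-\lambda\,g(t)$ is a diffeomorphism near $t=1$, since $a_0-\lambda_1=a_1>0$.
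\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Remaining}]
We have $\A_su=G(u)$, where $G(t):=a_0\,t+\lambda\,g(t)$ is convex and $G(0_+)=0$. If $\A_su\ge0$, then $G'(t)\ge G(t)/t\ge0$ on the range of $u$. By~\eqref{fprime}, $f'=w\,G'/a_1\ge0$ on the range of $W$. We conclude by Lemma~\ref{Lem:Shift} and case (b) of Theorem~\ref{Thm:Liouville}.

For the other statement, we assume that $u$ is not constant and prove that
\begin{equation}\label{half}
\isd{u\,g(u)}<2\,\mathcal E\,.
\end{equation}
By~\eqref{energy}, this implies that $\theta>1/2$.

Let $p\ge1/2$ and $p\neq1$. From $\isd{u^p}=\isd u$ we get $\nrm up^{p-1}=\nrm u1/\nrm up$, which is smaller than $1$ if $p>1$ and larger than $1$ if $p<1$. H\"older's inequality, which is reversed if $p<1$, gives
\[
\frac1{p-1}\isd{u^{p+1}}\le\frac{\nrm u{2p}^2\,\nrm up^{p-1}}{p-1}<\frac{\nrm u{2p}^2}{p-1}\,.
\]
Since $1\le2\,p<2\,(1+\sigma)\le q_\star$, inequality~\eqref{interpolation} with exponent $2\,p$ proves~\eqref{half}.

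If $p=1$, then $\isd{u\log u}=0$ implies $\bar u<1$. By Jensen's inequality,
\[
\isd{u^2\log u}-2\isd{u^2\log\frac u{\nrm u2}}=\isd{u^2\log\frac{\nrm u2^2}u}\le\nrm u2^2\,\log\bar u<0\,,
\]
and~\eqref{half} follows from~\eqref{interpolation} with exponent $2$.

If $p<1/2$, then $g'<1/(1-p)<2$. Hence $\isd{(u-\bar u)\,g(u)}<2\,\nrm{u-\bar u}2^2\le2\,\mathcal E$.
\end{proof}

\section{Concluding remarks}\label{Sec:Conclusion}

It may be surprising that a comparison principle detects a bifurcation point. Identity~\eqref{key} explains why it does. At the constant solution, the derivative of $Q$ is proportional to $\lambda-\lambda_1$. At $\lambda=\lambda_1$, monotonicity thus requires the second derivative to vanish as well, and this determines the constant which has to be added to $u$. For $s>0$, the third derivative is then a negative multiple of $\beta$, and $\beta$ is positive exactly when $q$ is subcritical.

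Rigidity remains open for
\[
2<s<\frac n3\,,\quad s\neq4\,,\quad1<q<2+\frac sn\,,\quad\frac{\lambda_1}2<\lambda\le\lambda_1\,,
\]
and only for solutions such that $\A_su$ changes sign. By Lemma~\ref{Lem:Shift}, $f$ is positive and $Q$ is strictly decreasing in this range too. What can fail is the bound $f+f'\ge0$, for small values of $u$. It would therefore be enough to extend case (c) of Theorem~\ref{Thm:Liouville} to all orders $s>2$. An identity of Obata type for constant $Q$-curvature of order six has recently been found in~\cite{LinWu}, but we know of none for non-integer orders.

\appendix
\section{Two elementary inequalities}\label{Appendix:Inequalities}

\begin{lem}\label{Lem:Exp}
If $a$, $b\ge0$ and $a+b>0$, then $\frac a{a+b}\,e^b\ge1-e^{-2a}$.
\end{lem}

\begin{proof}
If $a\ge1$, then $e^b\ge1+b/a$ and the left-hand side is at least $1$. If $a<1$, we use $e^{a+b}\ge e\,(a+b)$ and $e\,a\ge2\sinh a$. The latter holds on $[0,1]$ by convexity, since $2\sinh1<e$. Thus $\frac a{a+b}\,e^b\ge a\,e^{1-a}\ge2\,e^{-a}\sinh a=1-e^{-2a}$.
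\end{proof}

\begin{lem}\label{Lem:Sinh}
Assume either that $\rho=\frac12$ and $0<p\le2$, or that $\frac13\le\rho<\frac12$ and $0<p\le1+\rho$. With $S(x)=\sinh(x)/x$, we have
\[
\frac{S((p-1)\,x)}{S(x)\cosh(p\,x-y)}\le\frac{S(\rho\,y)}{S((1-\rho)\,y)}\quad\forall\,x>0\,,\;y\in\R\,.
\]
\end{lem}

\begin{proof}
If $\rho=\frac12$, the right-hand side is $1$, and the left-hand side is at most $1$ because $|p-1|\le1$.

Let $\rho<\frac12$. We set $v:=p\,x/(1+\rho)\le x$ and $d:=y-p\,x$, so that $y=(1+\rho)\,v+d$. The function $S(x)=\frac12\int_{-1}^1e^{x\,t}\,dt$ is even and log-convex. Hence
\[
\frac{S((p-1)\,x)}{S(x)}=\frac{S(x-p\,x)}{S(x)}\le\frac{S(v-p\,x)}{S(v)}=\frac{S(\rho\,v)}{S(v)}\,.
\]
As $S(d)\le\cosh d$, it is enough to prove that
\[
\frac{S((1-\rho)\,y)}{S(\rho\,y)}\le\frac{S(v)}{S(\rho\,v)}\,S(d)\,.
\]
We use $S(x)=\prod_{k\ge1}\big(1+x^2/(k\,\pi)^2\big)$ and compare the factors one by one. The relation between $y$, $v$ and $d$ is homogeneous, so we only need to show that it implies
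\begin{equation}\label{factor}
\frac{1+(1-\rho)^2\,y^2}{1+\rho^2\,y^2}\le\frac{1+v^2}{1+\rho^2\,v^2}\,(1+d^2)\,.
\end{equation}
Let $\varphi(y):=|y|/\sqrt{1+\rho^2\,y^2}$. The left-hand side of~\eqref{factor} is $1+(1-2\,\rho)\,\varphi(y)^2$, and the right-hand side is at least $1+(1-\rho^2)\,\varphi(v)^2+d^2$. The function $\varphi$ is $1$-Lipschitz and satisfies $\varphi((1+\rho)\,v)\le(1+\rho)\,\varphi(v)$. By the Cauchy--Schwarz inequality,
\[
\varphi(y)^2\le\big((1+\rho)\,\varphi(v)+|d|\big)^2\le\frac2{1-\rho}\,\big((1-\rho^2)\,\varphi(v)^2+d^2\big)\,.
\]
This proves~\eqref{factor}, because $2\,(1-2\,\rho)\le1-\rho$ for $\rho\ge\frac13$.
\end{proof}

\end{document}
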